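\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Regularity of sparse designs optimizing spectral functions\\
of the Laplacian, and applications to graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the John--Mitchell conjecture on A- and D-optimal block designs for
sparse designs with large replication. For every block size there is a constant
$C_0$ with the following property. If the average replication $r$ is at least
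$C_0$ and there are at least $C_0r$ treatments, then every optimal design is
binary, its replications differ by at most one, and its concurrences are $0$ or
$1$. This holds uniformly for a class of operator monotone criteria. We deduce
Boesch's conjecture, that graphs with the most spanning trees are almost regular,
for graphs with $n$ vertices and between $Cn$ and $n^2/C$ edges. We also find the
limit of the least average resistance of a graph whose average degree is a given
large integer.
\end{abstract}

\section{Introduction and statement of the main result}

Let $n,b,k$ be positive integers with $k\ge2$, and call the elements of
$[n]:=\{1,\dots,n\}$ \emph{treatments}. A \emph{design} is a list of $b$
\emph{blocks}, each of which is a $k$-tuple of treatments. It is \emph{binary} if
no block repeats a treatment. The \emph{replication} $r_u$ is the total number of
occurrences of $u$, and $r:=bk/n$ is the average replication. With a $k$-tuple
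$B=(x_1,\dots,x_k)$ associate the matrix
\[
L_B:=\sum_{i<j}(e_{x_i}-e_{x_j})(e_{x_i}-e_{x_j})^\top .
\]
The \emph{Laplacian} $L$ of a design is the sum of the $L_B$ over its blocks, and
$L/k$ is its information matrix. We write $L=\diag(d_u)-A$, where $A$ has zero
diagonal. The nonnegative integers $A_{uv}$, $u\ne v$, are the
\emph{concurrences}, and $d_u=\sum_vA_{uv}$. A \emph{regular graph design} is a
binary design with equal replications whose concurrences differ by at most one.

Let $0=\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of $L$. For a
nondecreasing function $f$ on $(0,\infty)$, extended to $0$ by its limit, put
\[
\Phi_f(L):=\sum_{i=2}^nf(\lambda_i).
\]
A design is \emph{$f$-optimal} if it maximizes $\Phi_f$ among all designs with the
same $n,b,k$. The choices $f(t)=\log t$ and $f(t)=-1/t$ give \emph{D-optimality}
and \emph{A-optimality}. Kiefer's criteria $f(t)=-t^{-p}$, $0<p<1$, lie between
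them. The survey~\cite{BC} gives the statistical background.

John and Mitchell~\cite{JM} conjectured in 1977 that optimal designs are regular
graph designs whenever the latter exist. Balanced incomplete block designs are
optimal by a theorem of Kiefer~\cite{Kie}, and Cheng~\cite{Che92} proved the
conjecture when $n,k$ are fixed and $b$ is large enough. The opposite regime, in
which $r$ is fixed and $n$ grows, behaves differently. For $k=r=2$ the conjecture
fails for the A-criterion~\cite{JE,Bai}. Johnson and Walters~\cite{JW} showed that
regular graphs are beaten for $k=2$, $r=3$ as well. To our knowledge, it was not
known whether such a failure occurs for every fixed $r$.

When $k=2$ a design is a multigraph. It is D-optimal if it has the most spanning
trees, and A-optimal if it has the least average effective resistance. Simple
graphs with the most spanning trees, for $n$ vertices and $m$ edges, are called
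\emph{$t$-optimal}. A conjecture usually attributed to Boesch~\cite{Boe} asserts
that they are \emph{almost regular}, meaning that their degrees differ by at most
one. The cases that we know of concern a few small values of $m-n$~\cite{BLS},
special parameters such as those of complete multipartite graphs~\cite{Che81,PR},
and graphs with a very sparse complement. For the last of these see Petingi and
Rodr\'{\i}guez~\cite{PR} and the recent work of Romero and Petingi~\cite{RP}.
McKay~\cite{McK83} found the largest growth rate of the number of spanning trees
within the class of regular graphs of a fixed degree.

In this paper we treat the sparse regime by the method that Friedland and
Gaubert~\cite{FG} used for principal submatrices. They pass from one elementary
matrix inequality to a whole class of spectral functions through Loewner's integral
representation. For $M$-matrices, they obtain the signs that they need by counting
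closed walks. We apply the first device to the exchange of blocks in a design, and
the second to the $M$-matrix $L$.

We write $\preceq$ for the Loewner order. A function $f$ is \emph{operator
monotone} on $(0,\infty)$ if $f(X)\preceq f(Y)$ for all positive definite matrices
$X\preceq Y$. Call $f$ \emph{admissible} if it is operator monotone and
nonconstant, and $tf'(t)$ is nonincreasing. Our main result reads as follows.

\begin{theo}\label{main}
For every $k\ge2$ there is a constant $C_0=C_0(k)$ such that the following holds.
Let $f$ be admissible, and assume that
\[
r\ge C_0,\qquad n\ge C_0r .
\]
Then every $f$-optimal design is binary, and for all $u\ne v$,
\[
|r_u-r_v|\le1,\qquad A_{uv}\in\{0,1\}.
\]
In particular, if $r$ is an integer, every $f$-optimal design is a regular graph
design.
\end{theo}

The functions $\log t$ and $-t^{-p}$, $0<p\le1$, are admissible
(see~\cite[Ch.~V]{Bha}), and so are their positive combinations. Thus the theorem
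covers the A- and D-criteria and the Kiefer criteria between them. For $k=2$ it
says that the optimal multigraphs are simple. They therefore coincide with the
optimal simple graphs, and we obtain the next statement.

\begin{corol}\label{graphs}
There is an absolute constant $C$ such that, if $Cn\le m\le n^2/C$, every
$t$-optimal graph with $n$ vertices and $m$ edges is almost regular. The same is
true of every simple graph with these parameters that minimizes the average
effective resistance.\qed
\end{corol}

We do not prove the two conjectures for all parameters. A lower bound on $r$ is
necessary for the A-criterion, but we do not know whether it is needed for the
D-criterion. The range in which $r$ is comparable with $n$ also stays open, and we
do not treat E-optimality.

Theorem~\ref{main} is proved in \S2. In \S3 we fix a large integer average degree,
compute the limit of the optimal value of every admissible criterion, and show that
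the girth of $t$-optimal graphs tends to infinity. In \S4 we examine the
hypotheses.

\section{Proof of Theorem~\ref{main}}

Fix an $f$-optimal design. The letter $C$ and the symbol $O(\cdot)$ refer to
constants that depend only on $k$, and $C_0$ is taken large compared with all of
them. Put
\[
\kappa:=k(k-1),\qquad d:=\frac{\tr L}{n}.
\]
We have $\tr L_B\le\kappa$, with equality exactly when $B$ has no repetition. Hence
$nd\le b\kappa$, that is, $d\le(k-1)r$.

Consider a design in which, for each $x\ne1$, a separate group of
$\lfloor b/(n-1)\rfloor\ge r/2k$ blocks contains both $1$ and $x$. Its Laplacian
dominates $r/2k$ times that of a star, so its $\lambda_2$ is at least $r/2k$.
Therefore
\begin{equation}\label{star}
\Phi_f(L)\ge(n-1)f(r/2k).
\end{equation}
An admissible function is concave and strictly increasing, and $f(0)=-\infty$. So
$L$ is positive definite on $\1^\perp$, and Jensen's inequality gives $d\ge r/4k$.
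We may thus assume that $d\le n$ and that
\[
\eta:=d^{-1/2}+d/n
\]
is as small as we wish. From now on, inverses and functions of Laplacians are
computed on $\1^\perp$ and extended by zero on $\1$. The orthogonal projection on
$\1^\perp$ is denoted by $\Pi$.

Multiply $f$ by a positive constant so that $f'(d)=1$. By Loewner's
theorem~\cite[\S V.4]{Bha}, there are $\beta\ge0$ and a positive measure $\mu$ on
$[0,\infty)$ such that
\begin{equation}\label{loewner}
f(t)=f(d)+\beta(t-d)+\int\Big(\frac1{d+s}-\frac1{t+s}\Big)d\mu(s).
\end{equation}
Here $\beta=0$, because $tf'(t)$ is bounded at infinity. Substituting $t=d(1-z)$
and $a=d/(d+s)$, we get a probability measure $\nu$ on $(0,1]$ such that, for
$z<1$,
\begin{equation}\label{rep}
f(t)=f(d)-d\int\frac{z}{1-az}\,d\nu(a),\qquad
g(z):=f'(t)=\int\frac{d\nu(a)}{(1-az)^2}.
\end{equation}
Write $g(z)=1+\theta z+z^2q(z)$ and $h(z):=z(g(z)-1)$. Explicitly,
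\[
\theta=2\int a\,d\nu,\qquad
q(z)=\int\Big(\frac{a^2}{(1-az)^2}+\frac{2a^2}{1-az}\Big)d\nu,\qquad
h(z)=\int\frac{az^2(2-az)}{(1-az)^2}\,d\nu .
\]
The function $q$ is positive and increasing, $q(0)\le3$, and
$|q(z)-q(0)|\le C|z|$ for $|z|\le1/2$. By admissibility, $g(z)\ge1/(1-z)$ for
$z\ge0$, and $g(z)\le1/(1-z)$ for $z\le0$. It follows that $1\le\theta\le2$ and
that
\begin{gather}
\frac1{1-z}\le1+g(z),\qquad z^2q(z)\le2h(z),\qquad |z|\le1+2h(z)
\qquad(z<1),\label{scalar1}\\
\frac13\le\frac1{1-z}\le Cq(z)\qquad(-2\le z<1).\label{scalar2}
\end{gather}
Indeed, the second inequality in~\eqref{scalar1} holds for the integrands, and the
third uses $g(z)\le1/2$ for $z\le-1$. For~\eqref{scalar2}, note that
$q(-2)\ge\frac23\int a^2d\nu\ge\frac16$, and that
$q(z)\ge g(z)-3\ge\frac1{2(1-z)}$ when $z\ge5/6$.

Introduce the matrices
\begin{equation}\label{PNQ}
P:=\Pi-L/d,\qquad Q:=dP^2q(P),\qquad N:=f'(L)=\Pi+\theta P+Q/d ,
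\end{equation}
and put $N(B):=\tr NL_B$. Both $N$ and $Q$ are nonnegative definite and annihilate
$\1$. Let $m_u$ be the spectral measure of $P$ at $\Pi e_u$. It has mass $1-1/n$,
and $\varphi(P)_{uu}=\int\varphi\,dm_u$ for every function $\varphi$.

We need three lemmas. The first expresses optimality under the replacement of one
block. Estimates of this kind are familiar from the analysis of exchange
algorithms; see~\cite{MSTX}.

\begin{lemma}\label{exchange}
For every block $B$ of the design and every $k$-tuple $B'$,
\begin{equation}\label{exch}
L_{B'}\preceq\frac Cd\,L,\qquad N(B')\le N(B)+\frac Cd .
\end{equation}
\end{lemma}

\begin{proof}
Put $\rho(B):=\tr L^{-1}L_B$, so that $L_B\preceq\rho(B)L$. By~\eqref{scalar1},
\begin{equation}\label{rho}
\rho(B)\le(\kappa+N(B))/d .
\end{equation}
Suppose that $\rho(B)<1/2$. For $s\ge0$, let $M=L+s$,
$X=M^{-1/2}L_{B'}M^{-1/2}$ and $Y=M^{-1/2}L_BM^{-1/2}$. Then
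$0\preceq X\preceq\rho(B')I$ and $0\preceq Y\preceq\rho(B)I$. Since inversion is
operator convex,
\[
(I+X-Y)^{-1}\preceq\tfrac12(I+2X)^{-1}+\tfrac12(I-2Y)^{-1}
\preceq I-\frac{X}{1+2\rho(B')}+\frac{Y}{1-2\rho(B)} .
\]
Multiply by $M^{-1}$, take traces, and integrate against $\mu$. In view
of~\eqref{loewner} and of optimality, we obtain
\begin{equation}\label{exch0}
0\ge\Phi_f(L+L_{B'}-L_B)-\Phi_f(L)\ge
\frac{N(B')}{1+2\rho(B')}-\frac{N(B)}{1-2\rho(B)} .
\end{equation}

We next show that some block has $N(B)\le C$. For all $t>0$,
\[
tf'(t)\le d+t+f(d)-f(t).
\]
For $t\le d$ this follows from~\eqref{rep}, as
$(1-z)/(1-az)^2\le1+z/(1-az)$ when $z\ge0$. For $t\ge d$ it follows from
$tf'(t)\le d$ and $f(t)-f(d)\le t$. Moreover $r/2k\ge d/2\kappa$,
so~\eqref{rep} gives $f(d)-f(r/2k)\le2\kappa d$. Summing over the eigenvalues and
using~\eqref{star}, we find $\tr NL\le Cnd\le C\kappa b$. Since
$\tr NL=\sum_BN(B)$, the required block exists.

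For this block $\rho(B)\le1/4$. So~\eqref{exch0} and~\eqref{rho} give
$N(B')\le C(1+N(B')/d)$, whence $N(B')\le C$ and $\rho(B')\le C/d$ for all
$k$-tuples $B'$. Now~\eqref{exch0} applies to every block $B$ and
yields~\eqref{exch}.
\end{proof}

\begin{lemma}\label{apriori}
The design is binary, the spectrum of $P$ lies in $[-2,1)$, and for all $u,v$,
\[
d_u=d+O(1),\qquad A_{uv}=O(1),\qquad Q_{uv}=O(1),\qquad (P^2)_{uu}=O(1/d).
\]
\end{lemma}

\begin{proof}
The mean of $N(B)$ over the blocks is at most
$\kappa\tr(NL)/(nd)=\kappa(\tr N-\tr NP)/n$. If the entries of $B'$ are
independent and uniform in $[n]$, the mean of $N(B')$ is $\kappa\tr N/n$. Thus
\eqref{exch} implies $\tr NP\le Cn/d$. As $\tr P=-1$, we have
$0\le\tr h(P)=\tr NP+1\le Cn/d$. By~\eqref{scalar1} and~\eqref{PNQ},
\[
\tr N/n=1+O(1/d),
\]
and the mean of $N(B)$ is at most $\kappa+C/d$.

Fix $u$. Let the first entry of $B'$ be $u$, the others being independent and
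uniform. The mean of $N(B')$ is then $(k-1)N_{uu}+(k-1)^2\tr N/n$.
So~\eqref{exch} gives
\begin{equation}\label{upper}
N_{uu}\le1+C/d .
\end{equation}

Next, take one occurrence of $u$ in a block $B$, and obtain $B'$ by replacing it
with a uniformly random treatment. Then~\eqref{exch} gives
\begin{equation}\label{slot}
\sum_x(1-N_{uu}+2N_{ux})\le C/d ,
\end{equation}
where $x$ runs over the other $k-1$ entries of $B$. Add these inequalities over the
$r_u$ occurrences of $u$. Each $x\ne u$ appears $A_{ux}$ times. A term with $x=u$
is at least $1$, and so exceeds its share $C/d$ of the right-hand side. Discarding
these terms and using $\sum_xA_{ux}N_{ux}=d_uN_{uu}-(LN)_{uu}$, we get
\begin{equation}\label{vertex}
d_u(1+N_{uu})-2(LN)_{uu}\le Cd_u/d .
\end{equation}
The function $1-z$ decreases and $g$ increases, so Chebyshev's inequality for $m_u$
reads $(1-1/n)(LN)_{uu}\le d_uN_{uu}$. Since $d_u>0$, \eqref{vertex}
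and~\eqref{upper} imply $N_{uu}=1+O(1/d)$. Returning to~\eqref{vertex}, we find
$(LN)_{uu}\ge d_u(1-C/d)$. Consequently,
\[
\int h\,dm_u=N_{uu}-\Big(1-\frac1n\Big)+\frac{d_u-(LN)_{uu}}d
\le\frac Cd\Big(1+\frac{d_u}d\Big).
\]
By~\eqref{scalar1}, $d_u/d=\int(1-z)\,dm_u\le2+2\int h\,dm_u$. Hence
$\int h\,dm_u\le C/d$ and $Q_{uu}\le C$. All entries of the nonnegative definite
matrix $Q$ are therefore bounded.

The diagonal of~\eqref{PNQ} now shows that $d_u=d+O(1)$. Thus
$\lambda_n\le2\max_ud_u\le3d$, which locates the spectrum of $P$, and
\eqref{scalar2} gives $(P^2)_{uu}\le C/d$. It follows that all entries of $P$, and
of $N-I$, are $O(d^{-1/2})$. So $N(B)=\tr L_B+O(d^{-1/2})$ for every $k$-tuple.
Taking $B'$ without repetition in~\eqref{exch}, we see that the integer $\tr L_B$
equals $\kappa$ for every block. The design is thus binary. Finally,
$N_{ux}=\theta A_{ux}/d+O(1/d)$ for $x\ne u$, so~\eqref{slot} bounds the
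concurrences.
\end{proof}

In particular, $d=(k-1)r$ and $d_u=(k-1)r_u$. The next lemma compares $\Phi_f$ with
$\tr L^2$, the classical criterion that also underlies~\cite{Che92}. The two differ
by a term involving $Q$, which at this stage is only known to be bounded.

\begin{lemma}\label{second}
Let $L'=L+\Delta$ be the Laplacian of a binary design obtained by changing at most
two blocks. Then
\begin{equation}\label{fine}
-\theta\Big(\tr L\Delta+\frac12\tr\Delta^2\Big)+\tr Q\Delta\le Cd^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
On $\1^\perp$ put $R_a=(I-aP)^{-1}$ and $R'_a=(I-aP+a\Delta/d)^{-1}$. By
\eqref{rep}, $\Phi_f(L')-\Phi_f(L)=\int(d/a)\tr(R_a-R_a')\,d\nu$. Applying the
resolvent identity twice, we obtain
\begin{equation}\label{expand}
0\ge d\big(\Phi_f(L')-\Phi_f(L)\big)
=d\tr N\Delta-\int a\tr(R_a\Delta R'_a\Delta R_a)\,d\nu(a).
\end{equation}
As $\tr\Delta=0$, we have $d\tr N\Delta=-\theta\tr L\Delta+\tr Q\Delta$. It remains
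to bound the integral.

By~\eqref{exch}, $\Delta\succeq-(C/d)L$. Since $aL/d\preceq I-aP$, this gives
$R'_a\preceq(1+C/d)R_a$. Next,
\[
\frac1{1-az}\le1+\varphi(z),\qquad\text{where}\quad
\varphi(z):=|z|+\frac{z^2}{1-z},
\]
and $\varphi(P)_{uu}\le Cd^{-1/2}$ by Lemma~\ref{apriori} and~\eqref{scalar2}. The
matrix $\Delta$ has bounded entries and at most $4k$ nonzero rows. Hence
\[
\Delta R'_a\Delta\preceq(1+Cd^{-1/2})\Delta^2\qquad\text{for all }a\in(0,1].
\]
Denoting the Frobenius norm by $\|\cdot\|$, we also have
\[
\int\|(R_a-I)\Delta\|^2d\nu\le\tr\big(\Delta P^2q(P)\Delta\big)
=\frac1d\tr(\Delta Q\Delta)\le\frac Cd .
\]
By the triangle inequality in $L^2(a\,d\nu)$, the integral in~\eqref{expand} is at
most
\[
(1+Cd^{-1/2})\int a\|R_a\Delta\|^2d\nu\le\frac\theta2\tr\Delta^2+Cd^{-1/2}.
\qedhere
\]
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
Let $u,v$ be treatments, possibly equal, and let $B$ be a block containing $u$. Put
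$\chi=1$ if $u\ne v$, and $\chi=0$ otherwise. Let $B'$ be a block disjoint from
$B\cup\{v\}$, and let $w\in B'$. Replace $u$ by $w$ in $B$, and $w$ by $v$ in $B'$.
For $u=v$ this is the usual interchange of two treatments~\cite{JE}.

The diagonal part of the resulting matrix $\Delta$ is
$(k-1)(e_ve_v^\top-e_ue_u^\top)$. Up to symmetry, its other nonzero entries are
\[
\Delta_{ux}=\Delta_{wy}=1,\qquad\Delta_{wx}=\Delta_{vy}=-1
\qquad(x\in B\setminus\{u\},\ y\in B'\setminus\{w\}).
\]
These $4(k-1)$ pairs are distinct, so $\tr\Delta^2=8(k-1)+2(k-1)^2\chi$. Put
\[
Z:=\theta A+Q,\qquad
T(u,B):=\frac1{k-1}\sum_{x\in B\setminus\{u\}}(Z_{ux}-\theta).
\]
Dividing~\eqref{fine} by $k-1$, we get
\begin{multline*}
\theta(k-1)(r_u-r_v-\chi)+Q_{vv}-Q_{uu}+2T(u,B)+2T(w,B')\\
\le\frac2{k-1}\Big(\sum_xZ_{wx}+\sum_yZ_{vy}\Big)+Cd^{-1/2}.
\end{multline*}

Average this over the $bk$ pairs $(w,B')$ with $w\in B'$. The pairs for which $B'$
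meets $B\cup\{v\}$ form a proportion $O(1/n)$, and all terms are bounded, so we may
include them. Both $w$ and a uniformly chosen $y\in B'\setminus\{w\}$ have the law
$(d_w/nd)_{w\in[n]}$. Since $Q\1=0$ and $d_w=d+O(1)$, we have, for every $x$,
\[
\sum_w\frac{d_w}{nd}Z_{wx}=O(d/n)+O(1/d).
\]
Writing $\bar T$ for the mean of $T(w,B')$, we arrive at
\begin{equation}\label{master}
\theta(k-1)(r_u-r_v-\chi)+Q_{vv}-Q_{uu}+2T(u,B)+2\bar T\le C\eta .
\end{equation}

We now bound $T$ from below on average. The mean of $T(u,B)$ over the blocks
containing $u$ is
\[
T_u=\frac1{d_u}\Big(\theta\sum_xA_{ux}(A_{ux}-1)+(d_u-d)Q_{uu}+d(PQ)_{uu}\Big).
\]
The sum over $x$ is nonnegative, and
\[
(PQ)_{uu}=q(0)\,d(P^3)_{uu}+J_u,\qquad
J_u:=d\int z^3\big(q(z)-q(0)\big)\,dm_u .
\]
The integrand in $J_u$ is nonnegative, because $q$ is increasing. Put
$E:=A-\diag(d_x-d)$, so that $P^j=E^j/d^j-\1\1^\top/n$ for $j\ge1$. By
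Lemma~\ref{apriori}, $(E^3)_{uu}=(A^3)_{uu}+O(d)$. The number $(A^3)_{uu}$ counts
closed walks, so it is nonnegative. Hence $d(P^3)_{uu}\ge-C\eta$, and
\[
T_u\ge\frac d{d_u}J_u-C\eta\ge-C\eta\qquad\text{for every }u .
\]
In particular $\bar T\ge-C\eta$. Taking $v=u$ in~\eqref{master} and averaging over
$B$, we conclude that $J_u\le C\eta$.

Splitting the next integral at $|z|=\sqrt\eta$, we find
\[
d\int z^2|q(z)-q(0)|\,dm_u\le C\sqrt\eta\;d(P^2)_{uu}+\frac{J_u}{\sqrt\eta}
\le C\sqrt\eta .
\]
For any function $\psi$, we have
$|\psi(P)_{uv}|^2\le\int|\psi|\,dm_u\int|\psi|\,dm_v$. So all entries of
$Q-q(0)dP^2$ are $O(\sqrt\eta)$. Since $(E^2)_{uv}=(A^2)_{uv}+O(1)$, it follows
that
\begin{equation}\label{Qentries}
Q_{uv}=q(0)\frac{(A^2)_{uv}}d+O(\sqrt\eta)\qquad\text{for all }u,v .
\end{equation}

The entries of $A^2$ are nonnegative, so $Q_{ux}\ge-C\sqrt\eta$. Thus~\eqref{master}
with $v=u$ gives
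\[
\theta\sum_{x\in B\setminus\{u\}}(A_{ux}-1)\le C\sqrt\eta<1 .
\]
The summands are nonnegative integers and $\theta\ge1$, so they all vanish. Hence
every concurrence is $0$ or $1$. Then $(A^2)_{uu}=d_u$, and~\eqref{Qentries} shows
that $Q_{uu}=q(0)+O(\sqrt\eta)$ for every $u$. For $u\ne v$,
inequality~\eqref{master} now reduces to
\[
\theta(k-1)(r_u-r_v-1)\le C\sqrt\eta<1 ,
\]
and therefore $r_u-r_v\le1$.
\end{proof}

\section{Spanning trees and resistances of graphs with a fixed average degree}

In this section $k=2$ and $d\ge\max(3,C_0(2))$ is a fixed integer. We consider
graphs with $n$ vertices and $dn/2$ edges, as $n\to\infty$ with $dn$ even. Let
$\sigma_d$ be the spectral measure of the Laplacian of the infinite $d$-regular
tree, and let $w_j$ be the number of closed walks of length $j$ from a given vertex
of this tree. The following values are classical~\cite{McK81,McK83}:
\[
\gamma:=\int\frac{d\sigma_d}t=\sum_{j\ge0}\frac{w_j}{d^{j+1}}=\frac{d-1}{d(d-2)},
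\qquad
\int\log t\,d\sigma_d=\log\frac{(d-1)^{d-1}}{(d^2-2d)^{d/2-1}} .
\]

\begin{theo}\label{limit}
For every admissible $f$,
\[
\lim_{n\to\infty}\frac1n\max\Phi_f=\int f\,d\sigma_d .
\]
In particular, the least average effective resistance of a graph with $n$ vertices
and $dn/2$ edges tends to $2(d-1)/(d(d-2))$.
\end{theo}

\begin{proof}
For large $n$ an optimal graph is simple and $d$-regular, by Theorem~\ref{main}. It
is covered by the tree, so $(A^j)_{uu}\ge w_j$. Computing on all of $\R^n$, we get,
for $s>0$,
\begin{equation}\label{walks}
\big((L+sI)^{-1}\big)_{uu}=\sum_{j\ge0}\frac{(A^j)_{uu}}{(d+s)^{j+1}}
\ge\int\frac{d\sigma_d(t)}{t+s}.
\end{equation}
By~\eqref{loewner}, for every $\varepsilon>0$,
\[
\frac1n\Phi_f(L)\le\frac1n\sum_{i=1}^nf(\lambda_i+\varepsilon)-\frac{f(\varepsilon)}n
\le\int f(t+\varepsilon)\,d\sigma_d(t)-\frac{f(\varepsilon)}n .
\]
Letting $n\to\infty$ and then $\varepsilon\to0$ gives the upper bound.

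For a random $d$-regular graph, the empirical spectral measure of $L$ converges to
$\sigma_d$~\cite{McK81}, and $\lambda_2\ge d-2\sqrt{d-1}-o(1)$ with high
probability~\cite{Fri}. This gives the lower bound. The last assertion follows
because the average resistance equals $\frac2{n-1}\sum_{i\ge2}\lambda_i^{-1}$.
\end{proof}

For $f=\log$ the limit is McKay's constant. That case appears to be also within
reach of the determinantal inequalities of Csikv\'ari and Szegedy~\cite{CS}, and we
claim no novelty for it. The next result concerns the structure of the exact
maximizers.

\begin{prop}\label{girth}
The $t$-optimal graphs with $n$ vertices and $dn/2$ edges are $d$-regular for large
$n$, and their girth tends to infinity with $n$.
\end{prop}

\begin{proof}
Regularity is given by Theorem~\ref{main}. Let $\Gamma$ be the inverse of $L$ on
$\1^\perp$, and let $\Omega_{uv}:=(e_u-e_v)^\top\Gamma(e_u-e_v)$ be the effective
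resistance. These numbers are bounded, by~\eqref{exch}. We have
$\Gamma_{uu}\ge((L+sI)^{-1})_{uu}-1/(ns)$. So~\eqref{walks} gives
$\Gamma_{uu}\ge\gamma-o(1)$, uniformly in $u$. If $u$ lies on a cycle of a fixed
length $\ell$, then $(A^\ell)_{uu}\ge w_\ell+2$, and the bound improves to
$\gamma+2d^{-\ell-1}-o(1)$. It therefore suffices to show that
$\max_u\Gamma_{uu}\le\gamma+o(1)$.

On $\R^n$ we have
\[
\frac1n\log\det(L+\varepsilon I)=\log(d+\varepsilon)
-\sum_{j\ge1}\frac{\tr A^j}{nj(d+\varepsilon)^j}.
\]
Together with Theorem~\ref{limit}, this forces $\tr A^j/n\to w_j$ for each $j$. So
there are $o(n)$ cycles of each length, and the neighbourhood of any fixed radius
of almost every edge is a tree. By Rayleigh's monotonicity principle, almost every
edge has resistance at least $2/d-o(1)$. By Foster's theorem the resistances of the
edges add up to $n-1$, so almost every edge has resistance $2/d+o(1)$.
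(See~\cite{LP} for both principles.)

Choose $u$ maximizing $\Gamma_{uu}$. Summing over its neighbours, we have
\[
\sum_x\Omega_{ux}=\sum_x(\Gamma_{xx}-\Gamma_{uu})+2(L\Gamma)_{uu}\le2 .
\]
So $\Omega_{ux}\le2/d$ for some neighbour $x$. Let $(w,y)$ be a uniformly random
directed edge, and put $\alpha=e_u-e_w$ and $\beta=e_x-e_y$. The squares of the
numbers $(e_u-e_x)^\top\Gamma(e_w-e_y)$, summed over the edges $wy$, give
$\Omega_{ux}$. Hence, with probability $1-o(1)$, the vertices $u,x,w,y$ are
distinct and
\[
\rho:=(\alpha-\beta)^\top\Gamma(\alpha-\beta)\le4/d+o(1).
\]
Replace the edges $ux,wy$ by $uy,wx$. This adds
$\alpha\beta^\top+\beta\alpha^\top$ to $L$. With $S:=\Omega_{uw}+\Omega_{xy}$, the
number of spanning trees is multiplied by
\[
(1+\alpha^\top\Gamma\beta)^2-\Omega_{uw}\Omega_{xy}
\ge\Big(1-\frac\rho2+\frac S2\Big)^2-\frac{S^2}4
=\Big(1-\frac\rho2\Big)\Big(1-\frac\rho2+S\Big).
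\]
This factor is at most $1$, since the graph is optimal among all multigraphs. Thus,
with probability $1-o(1)$,
\[
S\le\frac d{d-2}-\frac{d-2}d+o(1)=4\gamma+o(1).
\]
The variable $S$ is bounded, and its mean is
$\Gamma_{uu}+\Gamma_{xx}+2\tr\Gamma/n\ge\Gamma_{uu}+3\gamma-o(1)$. Hence
$\Gamma_{uu}\le\gamma+o(1)$.
\end{proof}

\section{Examples and further comments}

We close with two examples concerning the hypotheses of Theorem~\ref{main}. The
first is well known; see~\cite{JE,Bai}.

\begin{example}\label{ex-cycle}
Let $k=r=2$. The only connected regular graph is the cycle, for which
$\sum_{i\ge2}\lambda_i^{-1}=(n^2-1)/12$. A star with one added edge has
$\lambda_2\ge1$, so for it the sum is at most $n-1$. Thus no regular graph is
A-optimal when $n\ge12$, and the lower bound on $r$ cannot be dropped.
\end{example}

\begin{example}\label{ex-concave}
The function $f(t)=\min(\log t,0)$ is concave and nondecreasing, and $tf'(t)$ is
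nonincreasing wherever it is defined. Every design with $\lambda_2\ge1$ is
$f$-optimal, including the star-like design used in~\eqref{star} when $r\ge2k$. So
operator monotonicity cannot be weakened to monotonicity and concavity.
\end{example}

\begin{rem}
Concurrences in $\{0,1\}$ require $r(k-1)\le n-1$, so the conclusion of
Theorem~\ref{main} needs a lower bound on $n/r$. The conjecture of John and
Mitchell itself makes sense without it. Our proof uses this bound to control the
terms of order $d/n$, which come from the trivial eigenvector and from the chance
that two random treatments concur. When $r$ is comparable with $n$, these terms are
as large as the gain from equalizing two replications. We have not tried to compute
$C_0$.
\end{rem}

Table~\ref{summary} records the situation for $k=2$ and an integer $r$, when the
competitors are all multigraphs.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c}
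Range & Criterion & Optimal graphs & Source\\ \hline
$r=2$, $n\ge12$ & A & not regular & Ex.~\ref{ex-cycle}\\
$r=3$, $n$ large & A & not regular & \cite{JW}\\
$3\le r<C_0$, $n$ large & D & not decided here & \\
$C_0\le r\le n/C_0$ & A, D, all admissible $f$ & simple and regular & Th.~\ref{main}\\
$r\ge C_0$ fixed, $n\to\infty$ & D & girth tends to infinity & Prop.~\ref{girth}\\
$r$ comparable with $n$ & A, D & not decided here & \\
$n$ fixed, $r$ large & A, D & regular & \cite{Che92}
\end{tabular}
\caption{Regularity of optimal designs with blocks of size two.}\label{summary}
\end{table}

\end{document}
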